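\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\tk}{\widetilde{\mathbf{k}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dr}{\mathrm{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\SS}{\operatorname{SS}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
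\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\g}[1]{_{\langle #1\rangle}}
\newcommand{\indlim}{\mathop{\text{``}\varinjlim\text{''}}\limits}
\newcommand{\ca}{\overset{a}{\circ}}
\newcommand{\ci}{\overset{\infty}{\circ}}
\newcommand{\cb}{\mathbin{\overline{\circ}}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bi}{\begin{enumerate}[{\rm(i)}]}
\newcommand{\ei}{\end{enumerate}}

\begin{document}
\title[Microlocal convolution of arbitrary kernels]
{Microlocal convolution of arbitrary ind-sheaf kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK_1$ and $\cK_2$ be bounded complexes of ind-sheaves on products of
manifolds $X\times Y$ and $Y\times Z$. Kashiwara, Schapira, Ivorra and Waschkies
constructed a morphism $\mu\cK_1\ca\mu\cK_2\to\mu(\cK_1\circ\cK_2)$ and showed
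that, for non-characteristic kernels, it is invertible away from an exceptional
set. With no hypothesis on the kernels, we prove an isomorphism
$$\mu(\cK_1\circ\cK_2)\simeq\K\circ(\mu\cK_1\cb\mu\cK_2)$$
on all of $T^*(X\times Z)$. Here $\K$ is the microlocalization kernel, and $\cb$
integrates over the fibrewise compactification of $T^*Y$. We then compute the
support of the cone of the original morphism, again for arbitrary kernels, and
deduce the optimal exceptional set. As an application, a kernel of sheaves on
$X\times Y$ commutes with $\mu$ on an open set $\Omega\subset T^*X$ if and only
if its microsupport is proper over $\Omega\times Y$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Sato's microlocalization and the functor $\mu hom$ of Kashiwara and Schapira
\cite{KS1} produce sheaves on a cotangent bundle from sheaves on its base. Using
ind-sheaves \cite{KS2}, Kashiwara, Schapira, Ivorra and Waschkies \cite{KSIW}
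derived both from a single functor $\mu F=\K\circ\pi^{-1}F$, where $\K$ is an
idempotent kernel on the cotangent bundle. The support of $\mu F$ is denoted by
$\SS_0(F)$. For a complex of sheaves it is the microsupport.

Their main theorem \cite[Theorem 2.5.1]{KSIW} concerns kernels $\cK_1$ on
$X\times Y$ and $\cK_2$ on $Y\times Z$. It provides a morphism
\begin{equation}\label{eq:c}
c\colon\mu\cK_1\ca\mu\cK_2\longrightarrow\mu(\cK_1\circ\cK_2),
\end{equation}
whose source is an integral over $T^*Y$. Let $\Lambda$ be the set of points
$(x,y,z;\xi,\eta,\zeta)$ such that $(x,y;\xi,-\eta)\in\SS_0(\cK_1)$ and
$(y,z;\eta,\zeta)\in\SS_0(\cK_2)$, and let $p_{13}$ be the projection which
forgets $(y;\eta)$. The kernels are called non-characteristic if $\Lambda$ has
no point with $\xi=0$, $\zeta=0$, $\eta\ne0$. In that case the theorem asserts
that $c$ is an isomorphism outside the closure of
$p_{13}(\Lambda\cap\{\eta=0\})$.

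Waschkies \cite{W} used this composition theorem in his work on microlocal
perverse sheaves, and subanalytic versions of microlocalization were developed
by Prelli \cite{P} and Guillermou \cite{G}. Kernels of sheaves can be composed
microlocally under properness conditions \cite[Chapter VII]{KS1}, and such
kernels also act on ind-sheaves \cite[\S5]{KS3}. More recently, Kuo and Li
\cite{KL} and Li, Nadler and Shende \cite{LNS} studied kernels of microsheaves
under isotropy assumptions. To our knowledge, the morphism \eqref{eq:c} has not
been described for general characteristic kernels.

Here we treat all kernels. First, we add the sphere at infinity to each fibre of
$T^*Y$. This gives a product $\cb$ for which
$$\mu(\cK_1\circ\cK_2)\isoto\K\circ(\mu\cK_1\cb\mu\cK_2)$$
holds with no hypothesis and no exceptional set (Theorem~\ref{th:compact}).

Next, we find where $c$ itself is invertible (Theorem~\ref{th:main}). Restrict
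the integrand of $\mu\cK_1\ca\mu\cK_2$ to $\{\xi=0,\ \zeta=0,\ |\eta|=1\}$, or
to $\{\eta=0\}$, and integrate. This gives an object $\cK_1\ci\cK_2$ on
$X\times Z$ and an object $\cB$ on $T^*(X\times Z)$. There is always a
distinguished triangle
$$\K\circ(\mu\cK_1\ca\mu\cK_2)\to\mu(\cK_1\circ\cK_2)\to\mu(\cK_1\ci\cK_2)
\xrightarrow{+1},$$
and, a dot indicating that the zero section is removed,
$$\Supp\Cone(c)=\SS_0(\cK_1\ci\cK_2)\cup
\ol{\Supp(\cB)\cap(\dot T^*X\times\dot T^*Z)}.$$
From this equality we obtain the smallest exceptional set which depends only on
upper bounds for $\SS_0(\cK_1)$ and $\SS_0(\cK_2)$ (Theorem~\ref{th:sharp}). For
non-characteristic kernels it is the closure of
$p_{13}(\Lambda\cap\{\xi\ne0,\ \eta=0,\ \zeta\ne0\})$, which is empty if $X$ or
$Z$ is a point.

Finally, for kernels of sheaves we bound $\SS_0(\cK_1\ci\cK_2)$ by limits of
short geodesic chords between the microsupports (Theorem~\ref{th:chords}). We
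deduce that a properness condition of the type used in \cite{KS1} is both
necessary and sufficient for a given kernel to commute with $\mu$ on an open set
(Theorem~\ref{th:proper}).

Section~1 contains the tools. We describe the germs of $\K$ as convolution
idempotents, and show that an integral transform can be tested on objects whose
microlocalization lives on a single ray. Section~2 applies this to convolution.

Several ideas are borrowed. Convolution with a convex cone is the microlocal
cut-off of \cite[\S5.2]{KS1}, and its use as a projector comes from Tamarkin
\cite{T}; see also \cite{GS}. The correction by $\K$ already occurs in the proof
of \cite[Theorem 2.5.1]{KSIW}, where it is made before integrating, for
non-characteristic kernels. The absence of short chords is the gappedness
condition of Nadler and Shende \cite{NS}, used in \cite{LNS} to commute
composition with nearby cycles.

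\section{Germs of microlocal kernels}

We fix a field $\kk$. Manifolds are of class $\mathrm C^\infty$ and countable at
infinity. We write $\D(M)$ for the bounded derived category of ind-sheaves of
$\kk$-vector spaces on $M$, and $\pi$ for the projection of a cotangent bundle.
A map $f\colon M\to M'$ induces maps $f_d$ and $f_\pi$ from $M\times_{M'}T^*M'$
to $T^*M$ and $T^*M'$.

\subsection{Review on ind-sheaves and on the functor $\mu$}

We refer to \cite{KS2} and \cite[\S1.1]{KSIW} for the following facts. The
operations $\otimes$, $f^{-1}$, $\Dr f_{!!}$ satisfy base change and the
projection formula, and $\Dr f_{!!}$ agrees with $\Dr f_*$ on objects with
proper support. An \emph{integral transform} is a functor
$\Phi\colon\D(M)\to\D(M')$ of the form
$$\Phi(A)=\cN\circ A=\Dr p_{1!!}(\cN\otimes p_2^{-1}A),\qquad
\cN\in\D(M'\times M).$$
All composites of the three operations are of this form, and $H^i\Phi$ commutes
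with filtrant inductive limits of ind-sheaves. By a morphism of integral
transforms we mean one induced by a morphism of kernels. Its cone is again an
integral transform.

The functor $\beta\colon\Db(\kk_M)\to\D(M)$ commutes with $\otimes$ and
$f^{-1}$. For complexes of sheaves $B$, $F$ and a complex of ind-sheaves $A$,
one has
\begin{equation}\label{eq:hom}
\begin{aligned}
\RHom(B,A\otimes\beta F)&\simeq\RHom(B,A)\otimes F,\\
\RHom(B,\Dr f_{!!}A)&\simeq\Dr f_!\RHom(f^{-1}B,A).
\end{aligned}
\end{equation}
For $T$ closed, $\tk_T=\beta\kk_T$ is the ind-limit of the $\kk_{\ol U}$ over
the open neighborhoods $U$ of $T$. We call $A\g x=A\otimes\tk_x$ the \emph{germ}
of $A$ at $x$, and we say that $A$ \emph{vanishes at} $x$ if $A\g x=0$. An
object vanishes on an open set if and only if it vanishes at each point of that
set.

If $f$ is a submersion, product neighborhoods of $x$ show that
\begin{equation}\label{eq:subm}
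\Dr f_{!!}(f^{-1}A\otimes\tk_x)\simeq A\g{f(x)}.
\end{equation}
They also show that tensoring with $\kk\to\kk_T$ induces an isomorphism on this
direct image, if $T\ni x$ is a closed submanifold on which $f$ is still a
submersion.

\begin{lem}\label{lem:local}
Let $\Phi$ be an integral transform. If $\Phi(A\g x)=0$ for all $x$, then
$\Phi(A)=0$. Hence $\Phi$ inverts a morphism as soon as it inverts all its
germs.
\end{lem}

\begin{proof}
Let $B$ be a sheaf with compact support on $M'$, and set
$$\mathcal H=\Dr p_{2!}\RHom(p_1^{-1}B,\cN\otimes p_2^{-1}A)\in\Db(\kk_M).$$
By \eqref{eq:hom},
$\Dr\Hom(B,\Phi(A\otimes\beta F))\simeq\Dr\Gamma_c(M;\mathcal H\otimes F)$.
Taking $F=\kk_x$, we see that all the stalks of $\mathcal H$ vanish. Taking
$F=\kk_M$, we get $\Dr\Hom(B,\Phi(A))=0$. Since $B$ is arbitrary, $\Phi(A)=0$.
\end{proof}

We now recall the kernels of \cite{KSIW}; the numbers in the rest of this
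subsection refer to that paper. To a closed submanifold $\Gamma\subset M$ and a
section $\sigma$ of $T^*_\Gamma M$ is attached an object
$\cL_\sigma\simeq\cL_\sigma\otimes\tk_\Gamma$ of $\D(M)$. It is unchanged if
$\sigma$ is multiplied by a positive number (Definition 1.2.3), and it commutes
with inverse images by maps transversal to $\Gamma$ (Proposition 1.3.3). For
$T\subset\Gamma$ closed, $\cL_\sigma\otimes\tk_T$ depends only on $\sigma|_T$
(Remark 1.2.14). One has $\cL_0\simeq\kk_\Gamma$ (Proposition 1.2.8). If
$\sigma$ has no zero and $v$ is the normal variable of a tubular neighborhood,
then (Proposition 1.2.11 and Corollary 1.2.13)
\begin{equation}\label{eq:L}
\cL_\sigma\simeq\tk_\Gamma\otimes
\indlim_{t\to0^+}\kk_{\{-\langle\sigma,v\rangle>t|v|\}}
\otimes\omega_{\Gamma/M}^{\otimes-1},
\end{equation}
the last factor being pulled back to the tubular neighborhood.

The kernel $\K\in\D(T^*M\times T^*M)$ is attached to the diagonal and to the
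form $\langle\lambda,dx-dx'\rangle$, where $(x;\lambda)$ and $(x';\lambda')$ are
the coordinates of the two factors. The same form along $\{x=x'\}$ defines
$\mathrm L\in\D(T^*M\times M)$, and
$\mu F=\K\circ\pi^{-1}F\simeq\mathrm L\circ F$ (Proposition 2.1.7).

\begin{thm}[\cite{KSIW}]\label{th:known}\leavevmode
\bi
\item There is a morphism $\eps\colon\kk_\Delta\to\K$ such that $\K\circ\eps$
and $\eps\circ\K$ are invertible. We write $\eps_A\colon A\to\K\circ A$. The
restriction of $\mu F$ to the zero section is $F$.
\item There is a distinguished triangle
$\Dr\dot\pi_{!!}(\mu F|_{\dot T^*M})\to\tk_\Delta\circ F\to F\xrightarrow{+1}$.
\item $\K\circ(\mu F_1\boxtimes\mu F_2)\simeq\mu(F_1\boxtimes F_2)$.
\item For a submersion $q$, one has
$\Dr q_{\pi!!}q_d^{-1}\mu F\simeq\mu\Dr q_{!!}F$.
\item For a closed embedding $j\colon S\to M$, there is a morphism of integral
transforms $\chi_G\colon\Dr j_{d!!}j_\pi^{-1}\mu G\to\mu j^{-1}G$. It is
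invertible if $\SS_0(G)\cap\dot T^*_SM=\varnothing$.
\item $\SS_0(F)=\SS(F)$ for $F\in\Db(\kk_M)$.
\ei
\end{thm}

These are Lemmas 2.1.2 and 2.1.10, Propositions 2.1.13 and 2.1.14, Theorems
2.4.2 and 2.4.4, and Proposition 2.3.5. The morphism $\chi$ comes from a
morphism of kernels by its construction.

\subsection{Kernels attached to cones}

Let $V$ be a Euclidean vector space. A \emph{germ on} $V$ is an object
$E\simeq E\g0$ of $\D(V)$. Germs on a subspace are regarded as germs on $V$. The
convolution $A*B$ is the proper direct image of $A\boxtimes B$ by the addition
map. It is commutative and associative with unit $\kk_0$, and it commutes with
proper direct images by linear maps. If $E$ is a germ on $V$, the projection
formula gives $(E*A)\g x\simeq E*A\g x$.

By a \emph{cone} we mean a non-empty convex cone $\gamma$, open in its linear
span, whose closure contains no line. With $\mathbb D$ denoting Verdier duality,
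set
$$e(\gamma)=\tk_0\otimes\mathbb D\kk_{\ol\gamma}
\simeq\tk_0\otimes\kk_\gamma[\dim\gamma].$$
An inclusion $\ol\gamma\subset\ol{\gamma'}$ gives a morphism
$e(\gamma)\to e(\gamma')$. In particular we have a \emph{unit}
$\eps_\gamma\colon\kk_0\to e(\gamma)$.

\begin{lem}\label{lem:cone}
Let $u$ be a linear map on $V$. If $\ol\gamma\cap\Ker u=\{0\}$, then
$\Dr u_{!!}e(\gamma)\simeq e(u\gamma)$, compatibly with inclusions. Otherwise
$\Dr u_{!!}e(\gamma)=0$. Consequently
$$e(\gamma)*e(\gamma')\simeq
\begin{cases}e(\gamma+\gamma')&\text{if }\ol\gamma\cap(-\ol{\gamma'})=\{0\},\\
0&\text{otherwise,}\end{cases}$$
and $\eps_\gamma*e(\gamma')$ is invertible if $\ol\gamma\subset\ol{\gamma'}$.
\end{lem}

\begin{proof}
In the first case $u$ is proper on $\ol\gamma$ with convex fibres, so that
$\kk_{u\ol\gamma}\simeq\Dr u_*\kk_{\ol\gamma}$. Dualize, note that
$e(\gamma)\simeq u^{-1}\tk_0\otimes\mathbb D\kk_{\ol\gamma}$, and apply the
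projection formula.

In the second case choose $v\ne0$ in $\ol\gamma\cap\Ker u$, and a linear form
$\psi$ which is positive on $\ol\gamma\setminus\{0\}$. Then
\begin{equation}\label{eq:trunc}
e(\gamma)\simeq\indlim_{\delta\to0^+}
\kk_{\gamma\cap\{\psi\le\delta\}}[\dim\gamma].
\end{equation}
A line parallel to $v$ meets $\gamma\cap\{\psi\le\delta\}$ in a half-open
interval or not at all. So the direct image to $V/\R v$ already vanishes.

The last assertions follow by applying this to the addition map and to
$\gamma\times\gamma'$.
\end{proof}

\begin{defn}
For $\lambda\in V^*\setminus\{0\}$ and small $t>0$, set
$\gamma_t(\lambda)=\{v;\,-\langle\lambda,v\rangle>t|v|\}$. Set
$\gamma_t(0)=\{0\}$. We define
$$E_\lambda=\indlim_{t\to0^+}e(\gamma_t(\lambda)),\qquad
P_\lambda=\begin{cases}E_\lambda&\text{if }\lambda\ne0,\\
\tk_0&\text{if }\lambda=0,\end{cases}$$
and we denote by $\eps_\lambda\colon\kk_0\to E_\lambda$ the unit. An object $A$
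is called $E_\lambda$-local if $\eps_\lambda*A$ is invertible.
\end{defn}

Thus $E_\lambda$ is a shifted ind-sheaf which depends only on $\R_{>0}\lambda$,
and $E_0=\kk_0$. If $A$ is $E_\lambda$-local, so is $A*B$ for every $B$.

\begin{lem}\label{lem:rules}
Let $\lambda\in V^*$, and let $\lambda'$ be a non-zero linear form on a subspace
$V'\subset V$.
\bi
\item If $\lambda|_{V'}\in\R_{>0}\lambda'$, then $E_\lambda$ is
$E_{\lambda'}$-local.
\item If $\lambda=0$ or $\lambda|_{V'}\notin\R_{\ge0}\lambda'$, then
$P_\lambda*E_{\lambda'}=0$.
\item Let $u$ be a surjective linear map on $V$. If $\lambda=\ol\lambda\circ u$,
then $\Dr u_{!!}P_\lambda\simeq P_{\ol\lambda}$, and
$\Dr u_{!!}E_\lambda\simeq E_{\ol\lambda}$ compatibly with the units. If
$\lambda|_{\Ker u}\ne0$, then $\Dr u_{!!}P_\lambda=0$.
\ei
\end{lem}

\begin{proof}
We pass to the limit in Lemma~\ref{lem:cone}. For (i), assume
$\lambda|_{V'}=\lambda'$; then $\gamma_t(\lambda')\subset\gamma_t(\lambda)$.

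In the first case of (iii), $\ol{\gamma_t(\lambda)}$ meets $\Ker u$ only at $0$,
and $u\gamma_t(\lambda)=\gamma_t(\ol\lambda)$ for the quotient norm. For $P_0$
use \eqref{eq:subm}. In the second case, $\gamma_t(\lambda)$ meets $\Ker u$ for
small $t$.

For (ii) with $\lambda\ne0$, there is $v\in V'$ with
$\langle\lambda',v\rangle<0<\langle\lambda,v\rangle$. Then
$v\in\gamma_t(\lambda')$ and $-v\in\gamma_t(\lambda)$ for small $t$. Finally
$\tk_0*E_{\lambda'}\simeq(\kk_V*E_{\lambda'})\g0$, and $\kk_V*E_{\lambda'}$ is
pulled back from the direct image of $E_{\lambda'}$ to a point, which vanishes
by (iii).
\end{proof}

\begin{prop}\label{prop:germ}
Let $M$ be open in $V$, let $p=(x;\lambda)\in T^*M$ and $A\in\D(T^*M)$. Then
$(\K\circ A)\g p\simeq\K\circ A\g p$. For a germ $B$ at $x$ and for $F\in\D(M)$,
one has
$$\K\circ(B\boxtimes\tk_\lambda)\simeq(E_\lambda*B)\boxtimes\tk_\lambda,\qquad
(\mu F)\g p\simeq(E_\lambda*F\g x)\boxtimes\tk_\lambda.$$
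These isomorphisms are functorial, and $\eps$ corresponds to $\eps_\lambda$.
\end{prop}

\begin{proof}
Since $\K\simeq\K\otimes\tk_\Delta$, both $\K\otimes p_1^{-1}\tk_p$ and
$\K\otimes p_2^{-1}\tk_p$ are the germ of $\K$ at $(p,p)$. This gives the first
assertion. Write a point of $T^*M\times T^*M$ as $(p'+v,p')$. By the properties
of $\cL_\sigma$, this germ is $\tk_p\boxtimes E_{(\lambda,0)}$ in the
coordinates $(p',v)$. Hence $\K\circ A\g p\simeq E_{(\lambda,0)}*A\g p$.

By \eqref{eq:hom}, the morphisms from the germ of $\kk_\Delta$ to that of $\K$
form the space
$\varinjlim_t\Hom(\kk_0,\mathbb D\kk_{\ol{\gamma_t(\lambda,0)}})\simeq\kk$,
which is spanned by the unit. The germ of $\eps$ is not zero, because
$\K\circ\eps$ is invertible. After rescaling our identification, it is therefore
the unit.

Finally $B\boxtimes\tk_\lambda=(\pi^{-1}B)\g p$, and
$E_{(\lambda,0)}*\pi^{-1}B\simeq\pi^{-1}(E_\lambda*B)$ by base change and
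Lemma~\ref{lem:rules}~(iii).
\end{proof}

The computation of morphisms in this proof also shows that $E_\lambda\ne0$.

\subsection{Pure objects}

Choose a chart at each point of a manifold $M$.

\begin{defn}
An object $G\in\D(M)$ is pure of codirection $p=(x;\lambda)$ if
$G\simeq P_\lambda*G_1$ for some germ $G_1$ at $x$.
\end{defn}

\begin{prop}\label{prop:pure}\leavevmode
\bi
\item If $G$ is pure of codirection $p$, then
$\mu G\simeq\pi^{-1}G\otimes\tk_{\R_{\ge0}p}$, and $\pi^{-1}G\to\mu G$ is
induced by $\kk\to\tk_{\R_{\ge0}p}$.
\item Let $\Phi$ be an integral transform and $G\in\D(M)$. If
$\Phi(P_\lambda*G\g x)=0$ for all $(x;\lambda)\in T^*M$, then $\Phi(G)=0$. In
particular, a morphism of integral transforms which is invertible on pure
objects is invertible on all objects.
\ei
\end{prop}

\begin{proof}
(i) By Proposition~\ref{prop:germ} and Lemma~\ref{lem:rules}, the morphism
$\pi^{-1}G\to\mu G$ is invertible at each point of $\R_{\ge0}p$, and $\mu G$
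vanishes at all other points. Hence both arrows in
$\mu G\to\mu G\otimes\tk_{\R_{\ge0}p}\leftarrow\pi^{-1}G\otimes\tk_{\R_{\ge0}p}$
are invertible.

(ii) The germs of $\tk_\Delta\circ G$ are the $P_0*G\g x$. For $\lambda\ne0$,
the direct image to $M$ of the germ of $\mu G$ at $(x;\lambda)$ is
$P_\lambda*G\g x$. By Lemma~\ref{lem:local}, applied to $\Phi$ and to
$\Phi\,\Dr\dot\pi_{!!}$, the functor $\Phi$ kills the first two terms of the
triangle in Theorem~\ref{th:known}~(ii).
\end{proof}

\begin{cor}\label{cor:crit}
Let $A$ be a germ on $V$ and $\lambda'$ a non-zero linear form on $V'\subset V$.
Assume that $P_\lambda*A\ne0$ implies $\lambda|_{V'}\in\R_{>0}\lambda'$. Then
$A$ is $E_{\lambda'}$-local.
\end{cor}

\begin{proof}
By the assumption and Lemma~\ref{lem:rules}~(i), every $P_\lambda$ kills the
cone of $\eps_{\lambda'}*A$. Apply Proposition~\ref{prop:pure}~(ii) to the
identity functor.
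\end{proof}

Now let $V=V_1\oplus V_2\oplus V_3$, with dual coordinates $(\xi,\eta,\zeta)$.
Superscripts indicate the subspace on which a germ is defined. For instance
$E^{12}_{\xi,\eta}$ is a germ on $V_1\oplus V_2$.

\begin{lem}\label{lem:three}\leavevmode
\bi
\item If $\eta\ne0$, then $E^{12}_{\xi,\eta}*E^{23}_{\eta,\zeta}$ is
$E_{\xi,\eta,\zeta}$-local, and hence $E^{13}_{\xi,\zeta}$-local.
\item $E^{13}_{\xi,\zeta}*E^{12}_{\xi,\eta}*E^{23}_{\eta,\zeta}$ is always
$E_{\xi,\eta,\zeta}$-local, and hence isomorphic to $E_{\xi,\eta,\zeta}$.
\item If $\xi\ne0$ and $\zeta'\ne0$, then $E^{13}_{\xi',\zeta'}*E^{12}_{\xi,0}$
is $E^{23}_{0,\zeta'}$-local.
\item If $\xi\ne0$ and $\xi'\notin\R_{>0}\xi$, then
$P^{13}_{\xi',0}*E^{12}_{\xi,0}=0$.
\ei
\end{lem}

\begin{proof}
In (i) and (iii) we use Corollary~\ref{cor:crit}. Suppose that $P_\lambda$ does
not kill the germ in question, with $\lambda=(\lambda_1,\lambda_2,\lambda_3)$.
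By Lemma~\ref{lem:rules}~(ii), $\lambda\ne0$.

In case (i), the same lemma gives $(\lambda_1,\lambda_2)=\alpha(\xi,\eta)$ and
$(\lambda_2,\lambda_3)=\alpha'(\eta,\zeta)$ with $\alpha,\alpha'\ge0$. Since
$\eta\ne0$, we have $\alpha=\alpha'$, so that
$\lambda\in\R_{>0}(\xi,\eta,\zeta)$.

In case (iii) it gives $\lambda_2=0$ and
$(\lambda_1,\lambda_3)=\alpha(\xi',\zeta')$ with $\alpha\ge0$. Then $\alpha>0$
and $(\lambda_2,\lambda_3)=\alpha(0,\zeta')$.

Assertion (ii) is trivial if $(\xi,\eta,\zeta)=0$, and otherwise follows from
(i) by permuting the factors. The consequences stated in (i) and (ii) follow
from Lemma~\ref{lem:rules}~(i). For (iv), note that $E^{12}_{\xi,0}$ is
$E^1_\xi$-local, while $P^{13}_{\xi',0}*E^1_\xi=0$.
\end{proof}

\subsection{Inverse image in the characteristic case}

Let $j\colon S\to M$ be a closed embedding, and let $\Sigma\subset T^*_SM$ be
the unit sphere bundle for some metric. For $G\in\D(M)$, we denote by
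$j^\infty G\in\D(S)$ the direct image of $\mu G|_\Sigma$ by $\Sigma\to S$.

\begin{thm}\label{th:inverse}
For every $G\in\D(M)$ there is a distinguished triangle
$$\Dr j_{d!!}j_\pi^{-1}\mu G\xrightarrow{\ \chi_G\ }\mu(j^{-1}G)\longrightarrow
\mu(j^\infty G)\xrightarrow{+1}.$$
\end{thm}

\begin{proof}
(a) Set $\Theta=\Dr j_{d!!}j_\pi^{-1}\mu$ and
$G''=\Dr\pi_{!!}(\mu G\otimes\tk_\Sigma)$. Since $\Sigma$ is proper over $M$, we
have a morphism $\kk_M\to\Dr\pi_{!!}\tk_\Sigma$. It gives a morphism of integral
transforms
$$G\to\Dr\pi_{!!}(\pi^{-1}G\otimes\tk_\Sigma)\to G''.$$
Completing it to a triangle of kernels, we obtain an integral transform
$G\mapsto G'$ and triangles $G'\to G\to G''\xrightarrow{+1}$.

By base change, $j^{-1}G''$ is the direct image of
$j_\pi^{-1}\mu G\otimes\tk_\Sigma$ to $S$. By Proposition~\ref{prop:germ}, each
germ of $j_\pi^{-1}\mu G$ is the germ of an inverse image from $S$. As
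$\Sigma\to S$ is a submersion, the remark after \eqref{eq:subm} and
Lemma~\ref{lem:local} allow us to replace $\tk_\Sigma$ by $\kk_\Sigma$. Thus
$j^{-1}G''\simeq j^\infty G$.

(b) We claim that $\chi_{G'}$ is invertible and that $\Theta(G'')=0$. By
Proposition~\ref{prop:pure} we may assume that $G$ is pure of codirection $p$.
Then $G''\simeq G\otimes\Dr\pi_{!!}\tk_{\Sigma\cap\R_{\ge0}p}$.

If $p\notin\dot T^*_SM$, then $G''=0$ and $G'\simeq G$. Since
$\SS_0(G)\subset\R_{\ge0}p$, Theorem~\ref{th:known}~(v) applies.

If $p\in\dot T^*_SM$, the ray meets $\Sigma$ in one point. So $G\isoto G''$ and
$G'=0$. Moreover
$\Theta(G)\simeq\pi^{-1}j^{-1}G\otimes\Dr j_{d!!}\tk_{\R_{\ge0}p}$. This
vanishes, because the ray lies in a fibre of $j_d$, and $\tk_{[0,\infty)}$ is
the ind-limit of the sheaves $\kk_{[-\delta,1/\delta)}$, which have no
cohomology with compact support.

(c) By (b), the morphism $\chi_G$ is identified with
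$\mu j^{-1}G'\to\mu j^{-1}G$. Its cone is $\mu j^{-1}G''$, and (a) concludes the
proof.
\end{proof}

Restricting the triangle to the zero section, we see that the isomorphism class
of $j^\infty G$ does not depend on the metric.

\subsection{An estimate for sheaves}

Let $W$ be a Euclidean space and $N\to N_0$ a Euclidean vector bundle, with norm
function $r$. We take $M=W\times N$ and $S=W\times N_0$, and we denote by
$q\colon S\to W$ the projection.

\begin{prop}\label{prop:estimate}
Let $G\in\Db(\kk_M)$ have compact support. Assume that
$\mu(\Dr q_{!!}j^\infty G)$ does not vanish at $(w_0;\theta)$. Then there is a
sequence $(w_n,v_n;\theta_n,\rho_n\,dr(v_n))$ in $\SS(G)$ such that
$$r(v_n)>0,\qquad(w_n;\theta_n)\to(w_0;\theta),\qquad\rho_n\to+\infty,\qquad
\rho_n\,r(v_n)\to0.$$
\end{prop}

\begin{proof}
We may assume that $N$ has positive rank. Set
$H=\Dr(\mathrm{id}\times r)_!G$, a complex of sheaves on $W\times\R$.

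(a) We first show that
\begin{equation}\label{eq:radial}
\Dr q_{!!}j^\infty G\simeq(E_{dr}*H)|_{W\times\{0\}}.
\end{equation}
The left-hand side is the transform of $G$ by the direct image of
$\mathrm L|_{\Sigma\times M}$ under $f\colon\Sigma\times M\to W\times M$. This
restriction of $\mathrm L$ is a kernel $\cL_\sigma$ attached to the graph
$\Gamma$ of $\Sigma\to M$.

Choose a metric on $N_0$ and a metric connection on $N$. Consider a point
$((w,b,\eta),(w',v))$ near $\Gamma$, with $\eta\in N_b^*$ and $v\in N_{b'}$.
Write $b=\exp_{b'}h$, and transport $\eta$ to a unit vector of $N^*_{b'}$. In
these coordinates $f$ forgets $(h,\eta)$, the normal variable is $(w'-w,h,v)$,
and $\sigma=-\langle\eta,dv\rangle$. As the kernel is supported on $\Gamma$, we
may let $h$ range over all of $T_{b'}N_0$. By \eqref{eq:L}, the kernel is
$$\tk_\Gamma\otimes\indlim_t\kk_{U_t}\otimes\omega_f[\dim W+1],\qquad
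U_t=\{\langle\eta,v\rangle>t|(w'-w,h,v)|\}.$$
Here we used that the relative dualizing complex $\omega_f$ is the pull-back of
$\omega_N[-1]$. Since $\ol{U_t}\cap\{v=0\}\subset\Gamma$, we may replace
$\tk_\Gamma$ by $f^{-1}\tk_{\{r=0\}}$.

If $r>t|(w'-w,r)|$, the fibre of $f|_{U_t}$ is a family of open balls over an
open spherical cap, hence an open cell. Otherwise it is empty. The trace
morphisms therefore identify the direct image of the kernel with
$$\tk_{\{r=0\}}\otimes\indlim_t\kk_{\{r>t|(w'-w,r)|\}}[\dim W+1].$$
The projection formula for $\mathrm{id}\times r$ now gives \eqref{eq:radial}.

(b) For $R>t>0$, define on $W\times\R$
$$\psi=\langle\theta,w\rangle+Rr,\qquad\ell=\psi-t|(w,r)|,\qquad
C_{t,R}=\{r>0,\ \ell>0\}.$$
Let us show that $E_\theta*E_{dr}$ is the ind-limit of the $e(-C_{t,R})$ as
$t\to0$ and $R\to\infty$. By Lemma~\ref{lem:cone}, it suffices to see that the
cones $-C_{t,R}$ and $\gamma_t(\theta)+\gamma_t(dr)$ are mutually cofinal. This
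is clear if $\theta=0$, so let $0<t<|\theta|$.

The closure of $-C_{t,R}$ contains $\gamma_t(\theta)$, and $-C_{t,R}$ contains
$\gamma_t(dr)$ when $Rt\ge|\theta|+t$. It then contains their sum. Conversely,
given $t$ and $R$, choose $w_1$ with $\langle\theta,w_1\rangle-t|w_1|\ge R$. A
point $(w,r)$ of $C_{t,R}$ is the sum of $(w+rw_1,0)\in-\gamma_t(\theta)$ and of
$r(-w_1,1)$. The latter lies in $-\gamma_{t'}(dr)$ for some $t'$ depending only
on $w_1$.

Set $F=C_{t,R}\cap\{\psi\le\delta\}$, and suppose that there is no sequence as
in the statement. In view of Proposition~\ref{prop:germ}, \eqref{eq:radial} and
\eqref{eq:trunc}, we get a contradiction if we prove
\begin{equation}\label{eq:van}
\Dr\Gamma_c((w',0)+F;H)=0
\end{equation}
for all $w'$ in a fixed neighborhood of $w_0$, whenever $t$ is small, $R$ is
large and $\delta$ is small in terms of $t$ and $R$.

(c) By the estimate for proper direct images \cite[Proposition 5.4.4]{KS1} over
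$\{r>0\}$, there is $\nu>0$ such that $\SS(H)$ contains no point
$(w,r;\theta',\rho)$ with
\begin{equation}\label{eq:excl}
|w-w_0|<\nu,\qquad|\theta'-\theta|<\nu,\qquad\rho>1/\nu,\qquad0<r\rho<\nu.
\end{equation}
Set $\varphi=\log r+\log\ell$ on $C_{t,R}$. On $F$ we have $\ell\le\delta$ and
$|(w,r)|\le\delta/t$. A convex combination $(\theta',\rho)$ of $d\psi$ and
$\ell\,d\varphi=d\ell+(\ell/r)\,dr$ at a point of $F$ thus satisfies
$$|\theta'-\theta|\le t,\qquad\rho\ge R-t,\qquad r\rho\le R\delta/t+\delta.$$
Take $|w'-w_0|<\nu/2$, $t<\nu$, $R>t+1/\nu$ and $\delta$ small, and translate
$(w',0)$ to the origin. By \eqref{eq:excl}, none of these combinations belongs
to $\SS(H)$.

We work on the open set $C_{t,R}$, in which $F$ is closed. By
\cite[Proposition 5.4.14]{KS1}, $\SS(H_F)\subset\SS(H)-\R_{\ge0}\,d\psi$ over
$F$. Hence $d\varphi$ never belongs to $\SS(H_F)$. The function $\varphi$ is
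proper and bounded above on $F$. The microlocal Morse lemma
\cite[Corollary 5.4.19]{KS1} gives
$$\Dr\Gamma(C_{t,R};H_F)\isoto\Dr\Gamma(\{\varphi\le\alpha\};H_F)
\qquad(\alpha\in\R).$$
This means that $\Dr\Gamma_c(F\cap\{\varphi>\alpha\};H)=0$. Letting
$\alpha\to-\infty$, we obtain \eqref{eq:van}.
\end{proof}

\section{Microlocal convolution}

\subsection{The convolution morphism and its germs}

Let $X$, $Y$, $Z$ be manifolds, and fix a Riemannian metric on $Y$. Set
$$W=X\times Z,\qquad S=X\times Y\times Z,\qquad M=X\times Y\times Y\times Z.$$
Let $j\colon S\to M$ be the diagonal embedding, and let $q\colon S\to W$ and
$p_{13}\colon T^*S\to T^*W$ be the projections. Set $I=\Dr q_{!!}j^{-1}$, and
define $\iota\colon T^*S\to T^*M$ by
$$\iota(x,y,z;\xi,\eta,\zeta)=(x,y,y,z;\xi,-\eta,\eta,\zeta).$$
Given $\cK_1\in\D(X\times Y)$ and $\cK_2\in\D(Y\times Z)$, we write
$$G=\cK_1\boxtimes\cK_2,\qquad\cM=\iota^{-1}(\mu\cK_1\boxtimes\mu\cK_2),\qquad
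\cA=\Dr p_{13!!}\cM.$$
Thus $I(G)=\cK_1\circ\cK_2$ and $\cA=\mu\cK_1\ca\mu\cK_2$.

Let $b\colon\mu\cK_1\boxtimes\mu\cK_2\to\mu G$ be $\eps$ followed by the
isomorphism of Theorem~\ref{th:known}~(iii). The morphism $c$ of \cite{KSIW} is
the composite
$$\cA\xrightarrow{\ c'\ }\Dr p_{13!!}\iota^{-1}\mu G\simeq
\Dr q_{\pi!!}q_d^{-1}\Dr j_{d!!}j_\pi^{-1}\mu G\xrightarrow{\ c''\ }\mu I(G),$$
where $c'$ is induced by $b$, and $c''$ by $\chi_G$ and
Theorem~\ref{th:known}~(iv).

\begin{defn}
We denote by $\cK_1\ci\cK_2\in\D(W)$ the proper direct image of the restriction
of $\cM$ to $\{\xi=0,\ \zeta=0,\ |\eta|=1\}$. We set
$\cB=\Dr p_{13!!}(\cM\otimes\kk_{\{\eta=0\}})\in\D(T^*W)$.
\end{defn}

Let us compute the contribution of a point $p=(x,y,z;\xi,\eta,\zeta)$. Choose
charts centered at $x,y,z$, with values in $V_1,V_2,V_3$, and use the product
chart at $m=(x,y,y,z)$. Let $u(x,y,y',z)=(x,y'-y,z)$, a linear map onto
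$V=V_1\oplus V_2\oplus V_3$. For a germ $G_1$ at $m$, base change gives
\begin{equation}\label{eq:I}
I(G_1)\simeq(\Dr u_{!!}G_1)|_{V_1\oplus V_3}.
\end{equation}
Restriction to $V_1\oplus V_3$ commutes with convolution by germs on this
subspace. For a germ $E$ on $V$, put
$$[E]=(E*\Dr u_{!!}G\g m)|_{V_1\oplus V_3}.$$
By Proposition~\ref{prop:germ}, we have
$\cM\g p\simeq j^{-1}G_1\boxtimes\tk_{(\xi,\eta,\zeta)}$ with
$G_1=(E_{\xi,-\eta}\boxtimes E_{\eta,\zeta})*G\g m$. Hence
\begin{equation}\label{eq:bracket}
\Dr p_{13!!}(\cM\g p)\simeq
[E^{12}_{\xi,\eta}*E^{23}_{\eta,\zeta}]\boxtimes\tk_{(\xi,\zeta)}.
\end{equation}
Inside the bracket, $b$ acts as the unit of $E_{\xi,\eta,\zeta}$, by
Lemma~\ref{lem:rules}~(iii). The functor $\K\circ(\cdot)$ acts as convolution by
$E^{13}_{\xi,\zeta}$.

\begin{lem}\label{lem:compare}\leavevmode
\bi
\item The morphism $\K\circ c'$ is invertible.
\item $\cK_1\ci\cK_2\simeq\Dr q_{!!}j^\infty G$.
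\item The cones of $\eps_\cA$ and $\eps_\cB$ are isomorphic.
\ei
\end{lem}

\begin{proof}
In each case Lemma~\ref{lem:local} reduces us to the germ at a point $p$.
Assertion (i) then follows from \eqref{eq:bracket} and
Lemma~\ref{lem:three}~(ii).

(ii) The map $\iota$ identifies $\{\xi=0,\ \zeta=0,\ |\eta|=1\}$ with a unit
sphere bundle $\Sigma\subset T^*_SM$. So $b$ induces a morphism between the two
objects. By \eqref{eq:subm}, the contribution of $p$ to the source is
$[E^{12}_{0,\eta}*E^{23}_{\eta,0}]$. Apply Lemma~\ref{lem:three}~(i).

(iii) Let $\mathcal C$ be a cone of $\kk_\Delta\to\K$. It suffices to show that
$\mathcal C\circ\Dr p_{13!!}(\cdot)$ inverts $\cM\to\cM\otimes\kk_{\{\eta=0\}}$.
If $\eta\ne0$ at $p$, this functor kills $\cM\g p$ by Lemma~\ref{lem:three}~(i),
and the germ of the target is zero. If $\eta=0$, the two germs have the same
direct image under the projection which forgets $\eta$, by the remark after
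\eqref{eq:subm}.
\end{proof}

\subsection{Compactified convolution}

Let $Q=\{|\eta|\le1\}\subset T^*S$. Set $s=1-|\eta|^2$, and define
$\ol\iota\colon T^*S\to T^*M$ by
$$\ol\iota(x,y,z;\xi,\eta,\zeta)=(x,y,y,z;s\xi,-\eta,\eta,s\zeta).$$
For $|\eta|<1$, this covector is a positive multiple of
$\iota(x,y,z;\xi,\eta/s,\zeta)$, and $\eta/s$ runs through $T^*_yY$. The
boundary of $Q$ thus plays the role of the sphere at infinity.

\begin{defn}
For $A_1\in\D(T^*(X\times Y))$ and $A_2\in\D(T^*(Y\times Z))$, we set
$$A_1\cb A_2=\Dr p_{13!!}\bigl(\kk_Q\otimes\ol\iota^{\,-1}(A_1\boxtimes A_2)\bigr).$$
\end{defn}

The fibres of $Q\to T^*W\times Y$ are closed balls, so that
$\pi^{-1}\cK_1\cb\pi^{-1}\cK_2\simeq\pi^{-1}(\cK_1\circ\cK_2)$. The morphisms
$\pi^{-1}\cK_i\to\mu\cK_i$ therefore give
\begin{equation}\label{eq:compact}
\mu(\cK_1\circ\cK_2)\longrightarrow\K\circ(\mu\cK_1\cb\mu\cK_2).
\end{equation}

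\begin{thm}\label{th:compact}
For all $\cK_1\in\D(X\times Y)$ and $\cK_2\in\D(Y\times Z)$, the morphism
\eqref{eq:compact} is an isomorphism on $T^*(X\times Z)$.
\end{thm}

\begin{proof}
Set $\Phi(A)=\K\circ\Dr p_{13!!}(\kk_Q\otimes\ol\iota^{\,-1}A)$. The morphism
\eqref{eq:compact} is the image under $\Phi$ of the top arrow of the commutative
square
$$\begin{CD}
\pi^{-1}G@>>>\mu\cK_1\boxtimes\mu\cK_2\\
@V{\eps}VV@VV{\eps}V\\
\mu G@>>>\K\circ(\mu\cK_1\boxtimes\mu\cK_2).
\end{CD}$$
The bottom arrow is invertible by Proposition~\ref{prop:germ} and
Lemma~\ref{lem:rules}~(i). We shall show that $\Phi$ inverts the vertical
arrows.

In an orthonormal frame of $T^*Y$, the set $Q$ is a product with the closed unit
ball $Q_0$. If $T\subset Q_0$ is non-empty, closed and convex, then
\begin{equation}\label{eq:ball}
\kk_{Q_0}\to\kk_{Q_0}\otimes\tk_T\quad
\text{becomes invertible after direct image to a point,}
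\end{equation}
both direct images being $\kk$. Indeed, $T$ has a basis of closed convex
neighborhoods.

(a) For the right arrow we use Lemma~\ref{lem:local} on $T^*S$. By
\eqref{eq:ball} with $T=\{\eta\}$, the computation leading to \eqref{eq:bracket}
shows that a point of $Q$ contributes
$$[E^{13}_{\xi,\zeta}*E^{12}_{s\xi,\eta}*E^{23}_{\eta,s\zeta}]
\boxtimes\tk_{(\xi,\zeta)}$$
to $\Phi(\mu\cK_1\boxtimes\mu\cK_2)$. The arrow acts as the unit of
$E_{s\xi,\eta,s\zeta}$. Since $s\ge0$, the germ $E^{13}_{\xi,\zeta}$ is
$E^{13}_{s\xi,s\zeta}$-local. We conclude by Lemma~\ref{lem:three}~(ii).

(b) The left arrow is a morphism of integral transforms defined for all
$G\in\D(M)$. By Proposition~\ref{prop:pure}, we may assume that $G$ is pure of
codirection $(m;\lambda)$. We may also assume that $m=(x,y,y,z)$, and consider
only the germs at points $(x,z;\theta)$, since otherwise both sides vanish.
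Write $\theta=(\xi,\zeta)$ and
$$T=\{\eta\in Q_0;\ (s\xi,-\eta,\eta,s\zeta)\in\R_{\ge0}\lambda\}.$$
By Proposition~\ref{prop:pure}~(i), the germ of $\Phi(\eps)$ is the tensor
product of $(E_\theta*I(G))\boxtimes\tk_\theta$ with the direct image of
$\kk_{Q_0}\to\kk_{Q_0}\otimes\tk_T$ to a point.

If $\theta=0$, then $T$ is a segment or $\{0\}$, and \eqref{eq:ball} applies.
Let $\theta\ne0$. As $\eta$ runs through $Q_0$, the vector $(s,\eta)$ never
vanishes, and it meets each ray of the half-space $\{s\ge0\}$ exactly once.
Hence $T$ is a point if $\lambda$ is a non-zero covector of the form
$(\alpha\xi,-\eta,\eta,\alpha\zeta)$ with $\alpha\ge0$, and \eqref{eq:ball}
applies again. For every other $\lambda$, Lemma~\ref{lem:rules}~(ii) and (iii)
give $E^{13}_\theta*\Dr u_{!!}P_\lambda=0$. Then $E_\theta*I(G)=0$ by
\eqref{eq:I}, and both sides vanish.
\end{proof}

\subsection{The cone of the convolution morphism}

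We begin with the contribution of $\{\eta=0\}$.

\begin{prop}\label{prop:B}
Let $\Omega\subset T^*W$ be open. Then $\eps_\cB$ is invertible on $\Omega$ if
and only if $\cB$ vanishes on $\Omega\cap(\dot T^*X\times\dot T^*Z)$.
\end{prop}

\begin{proof}
Take charts on $X$ and $Z$, and fix $w\in W$. Let $\cK_1^\xi$ be the inverse
image of $\mu\cK_1$ by the section $(x,y)\mapsto(x,y;\xi,0)$, and define
$\cK_2^\zeta$ in the same way. The restriction of $\mathrm L$ to $\{\eta=0\}$ is
the kernel attached to the form $\langle\xi,dx-dx'\rangle$. After tensoring with
$\tk_{\{\xi=\xi_0\}}$, we may replace $\xi$ in this form by $\xi_0$, or by any
positive multiple of $\xi_0$. The same applies to the second kernel. Therefore
$$\cB\g{(w;\theta)}\simeq B_\theta\boxtimes\tk_\theta,\qquad
B_\theta=(\cK_1^\xi\circ\cK_2^\zeta)\g w,\qquad\theta=(\xi,\zeta),$$
and $B_\theta$ is unchanged if $\xi$ and $\zeta$ are multiplied by two
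independent positive numbers. By Proposition~\ref{prop:germ}, $\eps_\cB$ is
invertible at $(w;\theta)$ if and only if $B_\theta$ is $E_\theta$-local.

(a) Assume that $\eps_\cB$ is invertible on $\Omega$, and let
$(w;\theta)\in\Omega$ with $\xi\ne0$ and $\zeta\ne0$. Take
$\theta'=(\alpha\xi,\zeta)$ with $\alpha\ne1$ close to $1$. Then
$B_\theta\simeq B_{\theta'}$ is both $E_\theta$-local and $E_{\theta'}$-local.
Since $E_\theta*E_{\theta'}=0$, we get $B_\theta=0$.

(b) Assume that $\cB$ vanishes on $\Omega\cap(\dot T^*X\times\dot T^*Z)$, and
let $(w;\theta)\in\Omega$. There is nothing to prove if $\xi$ and $\zeta$ are
both zero or both non-zero. By symmetry we may take $\theta=(\xi,0)$ with
$\xi\ne0$. As $\Omega$ is open, $B_{\xi,\zeta'}=0$ for small $\zeta'\ne0$, and
hence for all $\zeta'\ne0$. By Corollary~\ref{cor:crit}, it suffices to show
that $P_{\theta'}*B_\theta=0$ for $\theta'=(\xi',\zeta')\notin\R_{>0}\theta$.

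We use Lemma~\ref{lem:local} on $S$. A point $y\in Y$ contributes
$[P^{13}_{\theta'}*E^{12}_{\xi,0}]$ to $P_{\theta'}*B_\theta$. If $\zeta'=0$,
this vanishes by Lemma~\ref{lem:three}~(iv). If $\zeta'\ne0$, consider the
morphism $\cK_2^0\simeq\cK_2\to\cK_2^{\zeta'}$ given by $\eps$. It acts inside
the bracket as the unit of $E^{23}_{0,\zeta'}$. By Lemma~\ref{lem:three}~(iii),
it induces an isomorphism $E_{\theta'}*B_\theta\isoto E_{\theta'}*B_{\xi,\zeta'}$,
and the target is zero.
\end{proof}

\begin{thm}[Cone of the convolution morphism]\label{th:main}
Let $\cK_1\in\D(X\times Y)$ and $\cK_2\in\D(Y\times Z)$ be arbitrary.
\bi
\item The morphism $c$ factors as $\tilde c\circ\eps_\cA$, and there is a
distinguished triangle
$$\K\circ(\mu\cK_1\ca\mu\cK_2)\xrightarrow{\ \tilde c\ }\mu(\cK_1\circ\cK_2)
\longrightarrow\mu(\cK_1\ci\cK_2)\xrightarrow{+1}.$$
\item The largest open set on which $c$ is an isomorphism is the complement of
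$$\SS_0(\cK_1\ci\cK_2)\cup\ol{\Supp(\cB)\cap(\dot T^*X\times\dot T^*Z)}.$$
\ei
\end{thm}

\begin{proof}
(i) Since $\eps$ is invertible on the image of $\mu$, we may set
$\tilde c=\eps^{-1}\circ(\K\circ c)$. Apply $\Dr q_{\pi!!}q_d^{-1}$ to the
triangle of Theorem~\ref{th:inverse}. By Theorem~\ref{th:known}~(iv) and
Lemma~\ref{lem:compare}~(ii), the cone of $c''$ is $\mu(\cK_1\ci\cK_2)$. So this
is also the cone of $\K\circ c''$. We conclude by Lemma~\ref{lem:compare}~(i).

(ii) Let $\Omega$ be open. If $c$ is invertible on $\Omega$, so is $\K\circ c$,
because $\K\circ(\cdot)$ commutes with taking germs. Hence $c$ is invertible on
$\Omega$ if and only if both $\tilde c$ and $\eps_\cA$ are. By (i), the first
condition means that $\Omega$ does not meet $\SS_0(\cK_1\ci\cK_2)$. By
Lemma~\ref{lem:compare}~(iii) and Proposition~\ref{prop:B}, the second means
that $\Omega$ does not meet $\Supp(\cB)\cap(\dot T^*X\times\dot T^*Z)$.
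\end{proof}

If $Z$ is a point, then $\dot T^*Z$ is empty, so that $\eps_\cA$ is invertible.
We obtain:

\begin{cor}\label{cor:point}
For all $\cK\in\D(X\times Y)$ and $F\in\D(Y)$, there is a distinguished triangle
$$\mu\cK\ca\mu F\xrightarrow{\ c\ }\mu(\cK\circ F)\longrightarrow\mu(\cK\ci F)
\xrightarrow{+1}.$$
\end{cor}

\subsection{The optimal exceptional set}

We shall need objects which detect the term at infinity.

\begin{lem}\label{lem:test}
Let $m=(x,y)\in X\times Y$, $\xi\in T^*_xX$ and $\eta\in\dot T^*_yY$, and choose
charts at $x$ and $y$. There is $F\in\D(Y)$, pure of codirection $(y;\eta)$,
with the following property. If $\cK\in\D(X\times Y)$ and $\mu(\cK\ci F)$
vanishes at $(x;\xi)$, then $E_\xi*E_{0,-\eta}*\cK\g m=0$.
\end{lem}

\begin{proof}
We may assume $|\eta|=1$. Let $F_0=\bigoplus_{y'\in Y}\kk_{y'}$, the sum being
taken in the category of sheaves, and set $F=E_\eta*(F_0)\g y$. Only the point
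$(x,y;0,\eta)$ contributes to the germ of $\cK\ci F$ at $x$, and its
contribution is $[E^{12}_{0,\eta}*E^2_\eta]$. Since $E^{12}_{0,\eta}$ is
$E^2_\eta$-local, we may drop the factor $E^2_\eta$, both here and in $F$. By
\eqref{eq:I} we get
$$E_\xi*(\cK\ci F)\g x\simeq\cN\circ F_0,\qquad\cN=E_\xi*E_{0,-\eta}*\cK\g m.$$
It remains to see that $\cN\circ F_0=0$ implies $\cN=0$.

For a sheaf $N$ with compact support, $N\circ F_0$ is the sheaf
$\bigoplus_{y'}N|_{X\times\{y'\}}$. This functor of $N$ is exact and faithful.
An ind-object $\indlim N_i$ is zero if and only if each $N_i$ is killed by some
transition morphism. Hence $(\cdot)\circ F_0$ is exact on ind-sheaves and kills
no non-zero ind-sheaf. Apply this to the cohomology of $\cN$.
\end{proof}

Let $\Lambda_1\subset T^*(X\times Y)$ and $\Lambda_2\subset T^*(Y\times Z)$ be
closed conic sets. Put $\Lambda=\iota^{-1}(\Lambda_1\times\Lambda_2)$ and
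\begin{align*}
\Xi_0&=p_{13}(\Lambda\cap\{\xi\ne0,\ \eta=0,\ \zeta\ne0\}),\\
\Xi_\infty&=\pi^{-1}\pi\,p_{13}(\Lambda\cap\{\xi=0,\ \eta\ne0,\ \zeta=0\}).
\end{align*}

\begin{thm}\label{th:sharp}
For an open set $\Omega\subset T^*(X\times Z)$, the following conditions are
equivalent.
\bi
\item The morphism $c$ is an isomorphism on $\Omega$ for all $\cK_1$, $\cK_2$
with $\SS_0(\cK_i)\subset\Lambda_i$.
\item $\Omega\cap(\Xi_0\cup\Xi_\infty)=\varnothing$.
\ei
\end{thm}

\begin{proof}
Assume (ii). The object $\cM$ vanishes outside $\Lambda$. By the projection
formula, $\cB$ vanishes at each point of $\Omega\cap(\dot T^*X\times\dot T^*Z)$,
and $\cK_1\ci\cK_2$ vanishes at each point of $\pi(\Omega)$. So (i) follows from
Theorem~\ref{th:main}.

Conversely, given a point of $\Xi_0\cup\Xi_\infty$, we construct admissible
kernels for which it belongs to $\Supp\Cone(c)$. We use charts centered at the
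points $x,y,z$ below.

(a) Let $(x,y,z;\xi,0,\zeta)\in\Lambda$ with $\xi\ne0$ and $\zeta\ne0$. Take
$\cK_1=E_{\xi,0}$ and $\cK_2=E_{0,\zeta}$. These are pure, so that
$\SS_0(\cK_i)\subset\Lambda_i$. The germ of $\cB$ at $(x,z;\xi,\zeta)$ is
$B\boxtimes\tk_{(\xi,\zeta)}$ with
$B=(E^{12}_{\xi,0}*E^{23}_{0,\zeta})|_{V_1\oplus V_3}$. By
Lemma~\ref{lem:three}~(ii),
$$E_{\xi,\zeta}*B\simeq E_{\xi,0,\zeta}|_{V_1\oplus V_3}\simeq
E_{\xi,\zeta}[\dim Y]\ne0.$$
Hence $B\ne0$, and Theorem~\ref{th:main}~(ii) applies.

(b) Let $(x,y,z;0,\eta,0)\in\Lambda$ with $\eta\ne0$, and suppose $\dim W>0$.
Choose coordinates $(y_1,y')$ on $Y$ with $\eta=dy_1$, and take
$$\cK_1=\tk_0\otimes\kk_{\{y_1\le-|x|^2\}},\qquad
\cK_2=\tk_0\otimes\kk_{\{y_1\ge|y'|^2+|z|^2\}}.$$
Over the origin, the microsupports of the two sheaves are the rays through
$-dy_1$ and $dy_1$. By Proposition~\ref{prop:germ} and
Theorem~\ref{th:known}~(vi), these rays contain $\SS_0(\cK_1)$ and
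$\SS_0(\cK_2)$. So the kernels are admissible, and $\cA$ vanishes outside the
zero section. On the other hand $\cK_1\circ\cK_2\simeq\kk_{\{(x,z)\}}$, whose
microsupport is the fibre $T^*_{(x,z)}W$. The closed set $\Supp\Cone(c)$
therefore contains this whole fibre.

(c) In the situation of (b) with $\dim W=0$, we may assume that $X$ and $Z$ are
points. Take $\cK_1=E_{-\eta}$, and let $\cK_2$ be the object $F$ of
Lemma~\ref{lem:test}. Since $E_{-\eta}*\cK_1\simeq E_{-\eta}\ne0$, that lemma
gives $\cK_1\ci\cK_2\ne0$.
\end{proof}

\subsection{Application to kernels of sheaves}

For sheaves, the bound $\Xi_\infty$ can be replaced by a microlocal one.

\begin{thm}\label{th:chords}
Let $\cK_1\in\Db(\kk_{X\times Y})$ and $\cK_2\in\Db(\kk_{Y\times Z})$. Assume
that $\mu(\cK_1\ci\cK_2)$ does not vanish at $p=(x,z;\xi,\zeta)$.
\bi
\item There are $y\in Y$ and sequences
$$(x_n,y_n;\xi_n,-\eta_n)\in\SS(\cK_1),\qquad
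(y'_n,z_n;\eta'_n,\zeta_n)\in\SS(\cK_2)$$
such that $(x_n,z_n;\xi_n,\zeta_n)\to p$, $y_n\to y$, $y'_n\to y$ and, in a
chart at $y$,
$$y_n\ne y'_n,\qquad|\eta_n|\to\infty,\qquad|y_n-y'_n|\,|\eta_n|\to0,\qquad
\eta_n-\eta'_n\to0.$$
\item Assume that the set of $y\in Y$ with $(x,y)\in\Supp\cK_1$ and
$(y,z)\in\Supp\cK_2$ is compact. Then one may require moreover that
$(y'_n;\eta'_n)$ be the image of $(y_n;\eta_n)$ under the unit speed geodesic
flow, at the positive time $\operatorname{dist}(y_n,y'_n)$.
\ei
\end{thm}

\begin{proof}
(i) By Lemma~\ref{lem:compare}~(ii) and Theorem~\ref{th:known}~(iv), there is
$y\in Y$ such that $\mu(j^\infty G)$ does not vanish at $(x,y,z;\xi,0,\zeta)$.
Cut $G$ off to a compact neighborhood of $(x,y,y,z)$, and use the coordinates
$(x,y,z)$ and $v=y'-y$ on $M$. The covector $(\xi,-\eta,\eta',\zeta)$ becomes
$(\xi,\eta'-\eta,\zeta)$ in the first group of variables, and $\eta'$ in $v$.
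Apply Proposition~\ref{prop:estimate}, with the chart of $S$ in place of $W$ and
with $N_0$ a point.

(ii) Use $(y,v)\mapsto(y,\exp_yv)$ to identify a neighborhood of the diagonal
$\Delta_Y$ with a neighborhood of the zero section of $N=TY$. Then $r$ is the
distance function. By the compactness assumption, we may cut $G$ off to a
compact set without changing it near $\{(x,z)\}\times\Delta_Y$. Apply
Proposition~\ref{prop:estimate}, and extract a subsequence along which $y_n$
converges. By the first variation formula, $dr$ at $(y,y')$ is
$(-\hat\eta,\hat\eta')$, where $\hat\eta$ and $\hat\eta'$ are the unit covectors
at the ends of the short geodesic from $y$ to $y'$. So we may take
$\eta_n=\rho_n\hat\eta_n$ and $\eta'_n=\rho_n\hat\eta'_n$. In a chart,
$\eta_n-\eta_n'=O(\rho_nr(v_n))$ tends to zero.
\end{proof}

Without the requirement $y_n\ne y'_n$, the sequences in (i) are those used in
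\cite[\S6.2]{KS1} to define non-characteristic maps on an open set. The
following example shows that the term at infinity can vanish for characteristic
kernels.

\begin{ex}
Let $\cK_i=\kk_{A_i}$, where $A_1\subset X\times Y$ and $A_2\subset Y\times Z$
are closed submanifolds such that $A_1\times A_2$ meets $j(S)$ cleanly. Near a
point of the intersection we may write $M=S\times N$ and
$A_1\times A_2=S'\times N'$, where $N'$ is a linear subspace of a Euclidean
space $N$. The restriction of $dr$ to $N'\setminus\{0\}$ has no zero. Hence
$j^\infty G=0$ by Proposition~\ref{prop:estimate}, and $\tilde c$ is an
isomorphism everywhere, whatever the excess of the intersection.
\end{ex}

\begin{thm}\label{th:proper}
Let $\cK\in\Db(\kk_{X\times Y})$, and let $\Omega\subset T^*X$ be open. The
following conditions are equivalent.
\bi
\item The morphism $\mu\cK\ca\mu F\to\mu(\cK\circ F)$ is an isomorphism on
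$\Omega$ for every $F\in\D(Y)$.
\item The same holds for every sheaf $F$ with compact support.
\item The projection $\SS(\cK)\cap(\Omega\times T^*Y)\to\Omega\times Y$ is
proper.
\ei
\end{thm}

\begin{proof}
By Corollary~\ref{cor:point}, the morphism is invertible on $\Omega$ if and only
if the integral transform $F\mapsto\mu(\cK\ci F)|_\Omega$ kills $F$. So (ii)
implies (i), by passing to filtrant limits and then to bounded complexes.
Condition (iii) excludes the sequences of Theorem~\ref{th:chords}~(i), and hence
implies (ii).

Assume that (i) holds and (iii) fails. There is a sequence
$(x_n,y_n;\xi_n,-\eta_n)$ in $\SS(\cK)$ such that, in charts,
$$(x_n;\xi_n)\to(x;\xi)\in\Omega,\quad y_n\to y,\quad|\eta_n|\to\infty,\quad
\eta_n/|\eta_n|\to\eta.$$
Set $m=(x,y)$. By Lemma~\ref{lem:test}, $E_\xi*E_{0,-\eta}*\cK\g m=0$. From now
on we work near $m$, and we may assume that $\cK$ has compact support.

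By Lemma~\ref{lem:cone}, $E_\xi*E_{0,-\eta}$ is the ind-limit of the
$e(\gamma_t)$, where $\gamma_t=\gamma_t(\xi)+\gamma_t(0,-\eta)$. Morphisms from
a bounded complex of sheaves with compact support commute with such limits
\cite[Lemma 2.3.1 and Proposition 2.3.2]{KSIW}. Therefore
$$\varinjlim_{t,\ U\ni m}\Hom\bigl(\cK,\kk_{\ol U}\otimes(e(\gamma_t)*\cK)\bigr)=0.$$
So there are $t$ and an open neighborhood $U$ of $m$ such that the morphism
$\eps_{\gamma_t}*\cK$ is zero on $U$.

Let $O$ be the open set of covectors which are negative on
$\ol{\gamma_t}\setminus\{0\}$. For $\lambda\in O$, the cone $\ol{\gamma_t}$ lies
in $\ol{\gamma_{t'}(\lambda)}$ for small $t'$, so that
$E_\lambda*\eps_{\gamma_t}$ is invertible by Lemma~\ref{lem:cone}. For
$m'\in U$, the morphism $E_\lambda*\eps_{\gamma_t}*\cK\g{m'}$ is thus both
invertible and zero. By Proposition~\ref{prop:germ}, $\mu\cK$ vanishes on
$U\times O$, and this set does not meet $\SS(\cK)$.

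However, $\xi_n\to\xi$ and $(\xi_n,-\eta_n)/|\eta_n|\to(0,-\eta)$. For large
$n$, the covector $(\xi_n,-\eta_n)$ is therefore negative on the non-zero
vectors of both $\ol{\gamma_t(\xi)}$ and $\ol{\gamma_t(0,-\eta)}$. So our
sequence enters $U\times O$, a contradiction.
\end{proof}

\end{document}
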